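\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{An elementary proof of polynomial Bogolyubov for special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evra, Kindler and Lifshitz showed that if $A\subseteq\SL_n(\F)$ has density $\alpha>0$, then $AA^{-1}AA^{-1}$ contains a copy of $\SL_{n-k}(\F)$ of density at least $\alpha^C$, with $C$ absolute. We give a short, self-contained proof, valid for all $n$ and $q$. It uses only linear algebra and the basic facts of Fourier analysis on finite groups. In place of global hypercontractivity we use a broad--narrow argument in the style of Bourgain and Guth, and in place of the character theory of $\GL_n(\F)$ we count eigenspaces of transvections.
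\end{abstract}

\maketitle

\section{Introduction}

By a classical argument of Bogolyubov~\cite{Bog}, if $A\subseteq\mathbb F_2^n$ has density $\alpha$, then $2A-2A$ contains a subspace whose codimension is bounded in terms of $\alpha$. Sanders~\cite{San} obtained codimension $O(\log^4(2/\alpha))$. The exponent was recently lowered to $3$ by Fei~\cite{Fei} and by Hosseini, Kelley and Lovett~\cite{HKL}. Exponent $1$ would give a subspace of density polynomial in $\alpha$.

For special linear groups, Evra, Kindler and Lifshitz~\cite{EvKL} achieved a polynomial bound. The purpose of this paper is to give an elementary proof of their theorem. Throughout, $G=\SL_n(\F)$, and $\mu(A)=|A|/|G|$ is the density of $A\subseteq G$. We keep their name for the relevant subgroups.

\begin{defn}
For $0\le k<n$, let $L_k\le G$ consist of the block diagonal matrices $\mathrm{diag}(I_k,h)$ with $h\in\SL_{n-k}(\F)$. The conjugates of $L_k$ are called \emph{good $k$-groumvirates}.
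\end{defn}

\begin{thm}[{\cite[Thm.~1.2]{EvKL}}]\label{thm:main}
There is an absolute constant $C$ with the following property. For all $n$ and $q$ and every nonempty $A\subseteq\SL_n(\F)$, some good groumvirate of density at least $\mu(A)^C$ is contained in $AA^{-1}AA^{-1}$.
\end{thm}

Our proof gives $C=4\cdot10^{16}$, a value that we have not tried to optimize.

\subsection{Global sets and product mixing}
As in~\cite{EvKL}, we pass to a coset of a good groumvirate on which $A$ has no further substantial density increment, and we show that sets without such increments mix. Put $\zeta=10^{-4}$.

\begin{defn}
A set $A\subseteq G$ is \emph{global} if $|A\cap xH|/|H|\le q^{\zeta kn}\mu(A)$ for every $k$, every good $k$-groumvirate $H$ and every $x\in G$.
\end{defn}

Since $(xH)^{-1}=x^{-1}(xHx^{-1})$, the inverse of a global set is global.

\begin{thm}\label{thm:mixing}
Let $n\ge4/\zeta$, and let $A_1,A_2,A_3\subseteq G$ be global sets of density at least $q^{-\zeta^4n^2}$. Choose $a_i\in A_i$ uniformly and independently. Then for every $x\in G$,
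\[
\bigl|\,|G|\Pr[a_1a_2a_3=x]-1\,\bigr|\le q^{-n/100}.
\]
In particular, $A_1A_2A_3=G$.
\end{thm}

\subsection{A level inequality}
The main step takes place in the additive group $\M$ of all $n\times n$ matrices over $\F$, with the uniform probability measure. Fix a nontrivial additive character $\psi$ of $\F$. The characters of $\M$ are $\chi_X(M)=\psi(\tr(X^\T M))$ for $X\in\M$. For a function $f$ on $\M$ and a set $B\subseteq\M$, write
\[
\hat f(X)=\E[f\overline{\chi_X}],\qquad f_B=\sum_{X\in B}\hat f(X)\chi_X,\qquad f^{=d}=\sum_{\rank X=d}\hat f(X)\chi_X.
\]
For subspaces $P,Q\le\F^n$, let
\[
\M_{P,Q}=\{D\in\M: D^\T P=0,\ DQ=0\}.
\]
By a \emph{$k$-umvirate} we mean a coset of some $\M_{P,Q}$ with $\dim P+\dim Q\le k$. Its density in $\M$ is at least $q^{-kn}$.

\begin{thm}\label{thm:level}
Let $1\le d\le n$ and $\ell\ge m\ge6$ be integers. If $f\colon\M\to[0,1]$ has average at most $\gamma$ on every $2d$-umvirate, then
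\[
\|f^{=d}\|_2\le q^{9dn/m+13m\ell d^2}\,\gamma^{1-1/(2\ell)}.
\]
\end{thm}

\subsection{Methods}
The level inequality of~\cite{EvKL} is stronger than Theorem~\ref{thm:level}, since its bound does not depend on $n$. Our starting point is that Theorem~\ref{thm:main} does not need this strength. The weight at level $d$ is eventually compared with the dimensions of certain representations, and these are $q^{\Omega(dn)}$. A factor $q^{9dn/m}$ is therefore harmless when $m$ is a large constant. It lets us cut the coordinates into $m$ blocks and apply the pigeonhole principle to the contents of a whole block.

Consider the case $d=1$, where the frequencies are matrices $uv^\T$. Fix a point $M$, and look at the part of the Fourier sum at $M$ in which the first few blocks of $u$ and of $v$ are prescribed. Whenever we can prescribe another block of $u$ or of $v$ and retain a sizeable share of the sum, we do so. If one of the two vectors ends up fully prescribed, the hypothesis on umvirates controls the sum. Otherwise, no small subspace of values for the next blocks carries much of the sum, and we can pick $\ell$ large pieces whose next blocks are linearly independent. The product of these pieces is bounded using Parseval's identity. The proof for general $d$ is the same, and it needs no induction on $d$.

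Two short lemmas carry the result over to $G$. One computes, both in $G$ and in $\M$, the probability that two elements of $A$ agree on a random subspace. The other bounds the dimension of a representation from below by splitting it repeatedly into eigenspaces of a group of transvections.

\subsection{Relations with previous works}
The proof in~\cite{EvKL} rests on the Bonami type inequality of Ellis, Kindler and Lifshitz~\cite{ElKL}, which grew out of the work of Khot, Minzer and Safra~\cite{KMS}. It uses the Laplacians, derivatives and generalized influences of~\cite{ElKL} to extend that inequality to higher norms and to deduce a level inequality. It then invokes results of Gurevich and Howe~\cite{GH1,GH2} on tensor rank, and the dimension bounds of Guralnick, Larsen and Tiep~\cite{GLT}. None of these results is assumed here. The introduction of~\cite{ElKL} announces an extension to the other classical groups by Evra, Kindler, Lifshitz and Lindzey, which is also based on the Bonami type inequality.

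We do retain the outline of~\cite{EvKL}: pass to a global set, import a level inequality from $\M$, and compare the weight at each level with the dimensions at that level. This outline builds on Sarnak and Xue~\cite{SX}, Gowers~\cite{Gow}, Nikolov and Pyber~\cite{NP}, and the papers~\cite{FKLM,KLM,KL} on symmetric groups. Lemmas~\ref{lem:transfer} and~\ref{lem:cosets} are our substitutes for the corresponding steps in Sections~6 and~9 of~\cite{EvKL}.

The alternative between a concentrated sum and a product of transverse pieces is the broad--narrow method, introduced by Bourgain and Guth~\cite{BG} in Euclidean restriction theory. Its use to prove Theorem~\ref{thm:level} is our main contribution. Lemma~\ref{lem:dimension} is a weak form of the dimension bounds in~\cite{GLT,GH2}. Its proof iterates the standard argument for minimal degrees (see Landazuri and Seitz~\cite{LS}), and is close to the comparison of $U$-rank with tensor rank in~\cite[Prop.~11.1]{GH1}.

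\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the textbook facts that we use. Section~\ref{sec:level} contains the proof of Theorem~\ref{thm:level}, and Section~\ref{sec:tensor} contains the two lemmas on representations. Theorem~\ref{thm:mixing} is deduced in Section~\ref{sec:mixing}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Restrictions of characters}
Identify $\M$ with $\F^n\otimes\F^n$ by $uv^\T\leftrightarrow u\otimes v$. Given $P$ and $Q$, write $\bar X$ for the image of $X$ in $(\F^n/P)\otimes(\F^n/Q)$. We have $\M_{P,Q}=P^\perp\otimes Q^\perp$, where $\perp$ refers to the standard bilinear form. Hence $\chi_X$ and $\chi_{X'}$ agree on $\M_{P,Q}$ if and only if $\bar X=\bar X'$. We write $\E_R$ for the average over a set $R$.

\subsection{Inclusion--exclusion for subspaces}
The $q$-binomial theorem says that $\prod_{i=0}^{k-1}(1+q^iz)=\sum_tq^{\binom t2}\binom kt_qz^t$. Setting $z=-1$, we get for every finite vector space $N$ over $\F$ that
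\begin{equation}\label{eq:mobius}
\sum_{S\le N}(-1)^{\dim S}q^{\binom{\dim S}2}=\mathbf 1[N=0].
\end{equation}

\subsection{Fourier analysis on $G$}
The letter $\rho$ ranges over the irreducible unitary representations of $G$, and $d_\rho$ is the dimension of $\rho$. For nonempty $A\subseteq G$, put
\[
\hat A(\rho)=\E_{a\in A}\,\rho(a),\qquad \sigma(A)=\sum_{\rho\ne1}d_\rho^{2/3}\|\hat A(\rho)\|^2,
\]
where $\|S\|^2=\tr(S^*S)$. The character of the regular representation is
\begin{equation}\label{eq:regular}
|G|\,\mathbf 1[g=1]=\sum_\rho d_\rho\tr\rho(g).
\end{equation}
Averaging over $g=a^{-1}b$ with $a,b\in A$ gives $\sum_\rho d_\rho\|\hat A(\rho)\|^2=1/\mu(A)$. Averaging over $g=a_1a_2a_3x^{-1}$ with $a_i\in A_i$ and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:triple}
\bigl|\,|G|\Pr[a_1a_2a_3=x]-1\,\bigr|\le\sum_{\rho\ne1}d_\rho\prod_{i=1}^3\|\hat A_i(\rho)\|\le\prod_{i=1}^3\sigma(A_i)^{1/2}.
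\end{equation}

\section{The level inequality}\label{sec:level}

This section proves Theorem~\ref{thm:level}. Fix $f,\gamma,d,\ell,m$ as in its statement, and put $s=\lceil n/m\rceil$.

\subsection{Boxes}
Let $\Omega$ be the set of matrices $X=UV^\T$, where $U$ and $V$ are $n\times d$ matrices whose top $d$ rows form $I_d$. Such an $X$ has rank $d$. It determines $U$ and $V$, because $U$ consists of its first $d$ columns and $V^\T$ of its first $d$ rows.

Split the last $n-d$ rows into $m$ blocks of size at most $s$, allowing empty blocks. Write $U_1,\dots,U_m$ and $V_1,\dots,V_m$ for the corresponding blocks of $U$ and $V$, viewed as linear maps on $\F^d$.

\begin{defn}
A \emph{box} $B$ is specified by two chains of subspaces
\[
\F^d=E_0\ge E_1\ge\dots\ge E_m,\qquad \F^d=F_0\ge F_1\ge\dots\ge F_m,
\]
together with prescribed values for $U_i|_{E_i}$ and $V_i|_{F_i}$, $1\le i\le m$. Its elements are the matrices $UV^\T\in\Omega$ having these values. Its \emph{depth} is $\sum_{i=1}^m(\dim E_i+\dim F_i)$. The \emph{children} of $B$ are the boxes obtained by extending the prescription to $U_i|_{E_{i-1}}$ and $V_i|_{F_{i-1}}$ for all $i$.
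\end{defn}

The depth of a box is at most $2md$. A box is determined by its chains and any one of its elements, so there are at most $q^{2md^2+2dn}$ boxes. The children of a box partition it. There are at most $q^{2ds}$ of them, since $\sum_i\dim(E_{i-1}/E_i)\le d$ and $\sum_i\dim(F_{i-1}/F_i)\le d$.

The maps $U|_{E_m}$ and $V|_{F_m}$ are constant on $B$, so we may attach to $B$ the subspaces
\[
P=U(E_m),\qquad Q=V(F_m).
\]
The cosets of $\M_{P,Q}$ are $2d$-umvirates, and we call them the \emph{umvirates of $B$}.

\begin{defn}
Children $B_1,\dots,B_\ell$ of $B$, not necessarily distinct, are \emph{transverse} if the following holds for every choice of $X_j\in B_j$. The images in $\F^n/P$ of the column spaces of $X_1,\dots,X_\ell$ form a direct sum, and so do the images in $\F^n/Q$ of their row spaces.
\end{defn}

We shall estimate the maximal function
\[
f^*(M)=\max_{B\text{ a box}}|f_B(M)|.
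\]

\subsection{Finding transverse children}

\begin{lem}\label{lem:broad}
Let $\lambda=q^{6m\ell d^2+2ds+1}$. For every $M\in\M$ with $f^*(M)>0$, there is a box with transverse children $B_1,\dots,B_\ell$ such that $f^*(M)\le\lambda|f_{B_j}(M)|$ for all $j$.
\end{lem}

\begin{proof}
Choose a box $B$ maximizing $q^{3\ell d\cdot\depth(B)}|f_B(M)|$. Then $f^*(M)\le q^{6m\ell d^2}|f_B(M)|$. We pick children of $B$ one at a time.

Suppose that $B_1,\dots,B_{j-1}$ have been picked, where $1\le j\le\ell$. Let $Y_i$ be the sum of the space $U_i(E_i)$ prescribed by $B$ and the spaces $U_i(E_{i-1})$ prescribed by $B_1,\dots,B_{j-1}$. Thus $\dim Y_i\le\ell d$. Call an element $UV^\T$ of $B$ \emph{new} if
\begin{equation}\label{eq:new}
\{x\in E_{i-1}:U_ix\in Y_i\}=E_i
\end{equation}
for each $1\le i\le m$, and the $m$ analogous conditions hold for $V$. The set $B^{\mathrm{new}}$ of new elements is a union of children of $B$.

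By~\eqref{eq:mobius}, the indicator function of~\eqref{eq:new} on $B$ is
\[
\sum_{t\ge0}(-1)^tq^{\binom t2}\sum_{\substack{E_i\le E\le E_{i-1}\\ \dim(E/E_i)=t}}\mathbf 1[U_i(E)\subseteq Y_i].
\]
The term $t=0$ equals $1$. For general $t$ there are at most $q^{dt}/|\GL_t(\F)|\le q^{dt-\binom t2}$ choices of $E$. For each of them, the event $U_i(E)\subseteq Y_i$ is a disjoint union of $|Y_i|^t\le q^{\ell dt}$ events that prescribe $U_i|_E$. So the $t$-th term is a linear combination of indicators of such events, and the absolute values of its coefficients sum to at most $q^{2\ell dt}$.

Multiply the $2m$ expansions. Replacing each $E_i$ by a space between $E_i$ and $E_{i-1}$ again gives a chain, and likewise for the $F_i$. Hence the terms indexed by $(t_1,\dots,t_{2m})$ are multiples of indicators of boxes $B'$ of depth $\depth(B)+\sum_it_i$. By the choice of $B$, these satisfy $|f_{B'}(M)|\le q^{-3\ell d\sum_it_i}|f_B(M)|$. The term indexed by $(0,\dots,0)$ is $B$ itself. Therefore
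\[
|f_{B^{\mathrm{new}}}(M)-f_B(M)|\le\Bigl(\bigl(1-q^{-\ell d}\bigr)^{-2m}-1\Bigr)|f_B(M)|\le\tfrac13|f_B(M)|,
\]
where we used $q^{-\ell d}\le2^{-m}\le1/(8m)$. So we can pick a child $B_j\subseteq B^{\mathrm{new}}$ with
\[
|f_{B_j}(M)|\ge\tfrac23q^{-2ds}|f_B(M)|\ge f^*(M)/\lambda.
\]

It remains to check transversality, and by symmetry we consider only column spaces. Let $U^{(j)}$ be the left factor of an element of $B_j$, and suppose that $\sum_jU^{(j)}x_j\in P$. We claim that every $x_j$ lies in $E_m$, so that every summand lies in $P$. If not, take the least $i$ such that some $x_j$ lies outside $E_i$, and then the largest such $j$. The $i$-th block of the relation reads
\[
\sum_{k=1}^\ell U_i^{(k)}x_k\in U_i(E_m)\subseteq Y_i,
\]
where $Y_i$ is the space used when picking $B_j$. The summands with $k<j$ lie in $Y_i$ because $x_k\in E_{i-1}$. Those with $k>j$ lie in $Y_i$ because $x_k\in E_i$. Thus $U_i^{(j)}x_j\in Y_i$ with $x_j\in E_{i-1}\setminus E_i$, contradicting~\eqref{eq:new}.
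\end{proof}

\subsection{Estimates on an umvirate}

\begin{lem}\label{lem:product}
Let $B_1,\dots,B_\ell$ be transverse children of $B$, and let $R$ be an umvirate of $B$. Then
\[
\E_R\prod_{j=1}^\ell|f_{B_j}|^2\le q^{2\ell^2d^2}\prod_{j=1}^\ell\E_R|f_{B_j}|^2.
\]
\end{lem}

\begin{proof}
Identify $R$ with $\M_{P,Q}$ by a translation. The Fourier coefficients $c_j(\bar X)$ of $f_{B_j}|_R$ are supported on $\{\bar X:X\in B_j\}$.

Suppose that $Z=\bar X_1+\dots+\bar X_\ell$ with $X_j\in B_j$. By transversality, in suitable bases $Z$ is block diagonal with blocks $\bar X_j$. So the column and row spaces of $Z$ have dimension at most $\ell d$, and they contain those of every $\bar X_j$. Each $\bar X_j$ is thus a sum of $d$ elementary tensors with factors in these two spaces. Given $Z$, this leaves at most $q^{2\ell d^2}$ possibilities for each $\bar X_j$. Parseval's identity and Cauchy--Schwarz now give
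\[
\E_R\prod_j|f_{B_j}|^2=\sum_Z\Bigl|\sum_{\bar X_1+\dots+\bar X_\ell=Z}\ \prod_jc_j(\bar X_j)\Bigr|^2\le q^{2\ell^2d^2}\prod_j\sum_{\bar X}|c_j(\bar X)|^2.\qedhere
\]
\end{proof}

The next lemma is the only place where the hypothesis on $f$ enters. Its proof localizes the identity $\|f_{B'}\|_2^2=\langle f,f_{B'}\rangle$.

\begin{lem}\label{lem:local}
Let $B'$ be a child of $B$, and let $R$ be an umvirate of $B$. Then
\[
\E_R|f_{B'}|^2\le q^{dn/\ell}\,\gamma^{1-1/(2\ell)}\,\|f^*\|_{2\ell}.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:period}
\text{if }X,X',X''\in B'\text{ and }\bar X=\bar X',\text{ then }X''+X-X'\in B'.
\end{equation}
Let $(U,V)$, $(U',V')$, $(U'',V'')$ be the factors of the three matrices, and put $\Delta=U-U'$ and $\Gamma=V-V'$. Since $\bar X=\bar X'$, the matrix $X-X'$ maps $Q^\perp$ into $P$. If $y\in F_m^\perp\le\F^d$, then the vector $\tilde y\in\F^n$ obtained by appending zeros to $y$ lies in $Q^\perp$. Hence $\Delta y=(X-X')\tilde y\in P$. The first $d$ coordinates of $\Delta y$ vanish, and the only such vector in $P$ is $0$. So $\Delta$ vanishes on $F_m^\perp$.

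On the other hand, $V''-V'$ vanishes on $F_m$, so its transpose has image in $F_m^\perp$. Therefore $\Delta(V''-V')^\T=0$, and symmetrically $(U''-U')\Gamma^\T=0$. It follows that
\[
(U''+\Delta)(V''+\Gamma)^\T-X''=(U'+\Delta)(V'+\Gamma)^\T-X'=X-X'.
\]
The conditions defining $B'$ are affine in $(U,V)$, so $(U''+\Delta)(V''+\Gamma)^\T\in B'$. This proves~\eqref{eq:period}.

Let $\Lambda$ be the additive group of all $Y\in\M$ with $\bar Y=0$ and $B'+Y=B'$. By~\eqref{eq:period}, for each $X'\in B'$ we have $\{X\in B':\bar X=\bar X'\}=X'+\Lambda$. Write $R=M+\M_{P,Q}$, and set
\[
R'=M+\{D\in\M:\chi_Y(D)=1\text{ for all }Y\in\Lambda\}.
\]
Expanding both averages below into characters, we find that
\[
\E_R|f_{B'}|^2=\sum_{X'\in B'}\ \sum_{X\in X'+\Lambda}\hat f(X)\overline{\hat f(X')}\chi_{X-X'}(M)=\E_{R'}\bigl[f\,\overline{f_{B'}}\bigr].
\]
The set $R'$ is a union of umvirates of $B$. So it has density at least $q^{-2dn}$, and $\E_{R'}f\le\gamma$. As $0\le f\le1$, H\"older's inequality bounds the right-hand side by
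\[
\gamma^{1-1/(2\ell)}\bigl(\E_{R'}|f_{B'}|^{2\ell}\bigr)^{1/(2\ell)}\le\gamma^{1-1/(2\ell)}q^{dn/\ell}\|f^*\|_{2\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Lemma~\ref{lem:broad} gives the pointwise bound
\[
(f^*)^{2\ell}\le\lambda^{2\ell}\sum_{B;B_1,\dots,B_\ell}\ \prod_{j=1}^\ell|f_{B_j}|^2,
\]
where the sum is over all boxes $B$ and all transverse $\ell$-tuples of their children. There are at most $q^{2md^2+2dn+2ds\ell}$ terms. Average each term over the umvirates of its box $B$, using Lemmas~\ref{lem:product} and~\ref{lem:local}. This gives
\[
\|f^*\|_{2\ell}^{2\ell}\le\lambda^{2\ell}\,q^{2md^2+2dn+2ds\ell}\,q^{2\ell^2d^2}\Bigl(q^{dn/\ell}\gamma^{1-1/(2\ell)}\|f^*\|_{2\ell}\Bigr)^\ell.
\]
Hence $\|f^*\|_{2\ell}\le q^\kappa\gamma^{1-1/(2\ell)}$, where, using $s\le n/m+1$ and $\ell\ge m$,
\[
\kappa=12m\ell d^2+6ds+2+2\ell d^2+\frac{2md^2+3dn}{\ell}\le\frac{9dn}m+12m\ell d^2+(2\ell+10)d^2.
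\]
Since $\Omega$ is a box, $\|f_\Omega\|_2\le q^\kappa\gamma^{1-1/(2\ell)}$.

For $g,h\in\GL_n(\F)$, the function $M\mapsto f(gMh)$ also satisfies the hypothesis of the theorem. So the same bound holds for all the norms $\|f_{g\Omega h}\|_2$. The matrices of rank $d$ form a single orbit under $X\mapsto gXh$. There are at most $q^{2dn}$ of them, while $|\Omega|=q^{2d(n-d)}$. Thus each of them lies in a random $g\Omega h$ with probability at least $q^{-2d^2}$. Averaging $\|f_{g\Omega h}\|_2^2$ over $g$ and $h$ yields $\|f^{=d}\|_2\le q^{\kappa+d^2}\gamma^{1-1/(2\ell)}$. This suffices, because $2\ell+11\le m\ell$.
\end{proof}

\section{Levels on $G$ and on $\M$}\label{sec:tensor}

For $W\le\F^n$, let $K_W\le G$ be the pointwise stabilizer of $W$. Let $t(\rho)$ be the least dimension of a subspace $W$ such that $K_W$ fixes a nonzero vector of $\rho$. This is the tensor rank of Gurevich and Howe, but we need only the definition just given. For nonempty $A\subseteq G$, put
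\[
w_d(A)=\sum_{\rank X=d}\bigl|\E_{a\in A}\,\chi_X(a)\bigr|^2.
\]

\begin{lem}\label{lem:transfer}
For every nonempty $A\subseteq G$ and every integer $r\ge1$,
\[
\sum_{\rho\ne1}q^{-rt(\rho)}d_\rho\|\hat A(\rho)\|^2\le\sum_{d=1}^nq^{-rd}w_d(A).
\]
\end{lem}

\begin{proof}
Let $p_W$ be the probability that independent uniform elements $a,b\in A$ agree on $W$. This event can be written either as $a^{-1}b\in K_W$ or as $(a-b)W=0$. Let $\Pi_{\rho,W}=\E_{g\in K_W}\rho(g)$, which is the orthogonal projection onto the vectors fixed by $K_W$. Using~\eqref{eq:regular} on the left and the orthogonality of additive characters on the right, we have
\begin{equation}\label{eq:collision}
\sum_\rho d_\rho\tr\bigl(\hat A(\rho)^*\hat A(\rho)\Pi_{\rho,W}\bigr)=[G:K_W]\,p_W\le q^{n\dim W}p_W=\sum_X\bigl|\E_{a\in A}\,\chi_X(a)\bigr|^2,
\end{equation}
where $X$ ranges over the matrices whose rows all lie in $W$.

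Now let $W$ be the kernel of a uniformly random $r\times n$ matrix. It contains any given $d$-dimensional subspace with probability $q^{-rd}$. So the right-hand side of~\eqref{eq:collision} has expectation $\sum_{d=0}^nq^{-rd}w_d(A)$.

The distribution of $W$ is $G$-invariant, so $\E_W\Pi_{\rho,W}$ is a scalar $\theta_\rho$ by Schur's lemma. Take a unit vector $\xi$ fixed by $K_{W_0}$, where $\dim W_0=t(\rho)$. Then
\[
\theta_\rho=\E_W\|\Pi_{\rho,W}\xi\|^2\ge\Pr[W\supseteq W_0]=q^{-rt(\rho)}.
\]
The lemma follows by taking expectations in~\eqref{eq:collision} and cancelling the terms $\rho=1$ and $d=0$, which both equal $1$.
\end{proof}

\begin{lem}\label{lem:dimension}
If $n\ge8$, then $d_\rho\ge q^{nt(\rho)/16}$ for every $\rho$.
\end{lem}

\begin{proof}
Suppose that $\dim W<t(\rho)/2$, and that $\mathcal H$ is a nonzero $K_W$-invariant subspace of $\rho$. We shall find a subspace $W''$ of dimension $\dim W+2$ and a nonzero $K_{W''}$-invariant subspace of $\rho$ of dimension at most $q^{-n/4}\dim\mathcal H$. Starting from $W=0$ and the whole of $\rho$, we can take this step $\lceil t(\rho)/4\rceil$ times, which proves the lemma.

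Note that $\dim W<n/2$. By row reduction, $K_W$ is generated by the transvections $I+ey^\T$ with $y\perp W+\langle e\rangle$. Those with $e\notin W$ suffice: if $e\in W$, take $e'\in y^\perp\setminus W$ and write $I+ey^\T=(I+(e+e')y^\T)(I-e'y^\T)$. Since $\dim W<t(\rho)$, the group $K_W$ acts nontrivially on $\mathcal H$. Hence there is $e\notin W$ such that, with $W'=W+\langle e\rangle$, the abelian group $\{I+ey^\T:y\perp W'\}$ acts nontrivially on $\mathcal H$. Decompose $\mathcal H$ into its eigenspaces
\[
\mathcal H_v=\{\xi\in\mathcal H:\rho(I+ey^\T)\xi=\psi(y^\T v)\xi\text{ for all }y\perp W'\},\qquad v\in\F^n/W'.
\]
Then $\mathcal H_v\ne0$ for some $v\ne0$.

For $g\in K_{W'}$ we have $g^{-1}(I+ey^\T)g=I+ey^\T g$, and so $\rho(g)\mathcal H_v=\mathcal H_{gv}$. The group $K_{W'}$ is transitive on the nonzero vectors of $\F^n/W'$, and there are at least $q^{n/2-2}\ge q^{n/4}$ of these. Thus $\dim\mathcal H_v\le q^{-n/4}\dim\mathcal H$. Finally, $\mathcal H_v$ is invariant under $K_{W''}$, where $W''$ is spanned by $W'$ and a representative of $v$.
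\end{proof}

\section{Product mixing}\label{sec:mixing}

To apply Theorem~\ref{thm:level} to a global set, we need to bound its density on umvirates.

\begin{lem}\label{lem:cosets}
If $A\subseteq G$ is global and $R\subseteq\M$ is a $k$-umvirate with $k<n$, then $|A\cap R|\le q^{\zeta kn}\mu(A)|R|$.
\end{lem}

\begin{proof}
Let $R$ be a coset of $\M_{P,Q}$. The subspace $Z=(a^\T P)^\perp$ is the same for all $a\in R$, and it has codimension at most $\dim P$. Choose a complement $Z'$ of $Z\cap Q$ in $Z$, and then a complement $Q'\supseteq Q$ of $Z'$ in $\F^n$. Then $\dim Q'\le k$. The elements of $G$ that fix $Q'$ pointwise and preserve $Z'$ form a good $(\dim Q')$-groumvirate $H$.

For $h\in H$, the matrix $h-I$ vanishes on $Q$ and has image in $Z$. So $ah-a\in\M_{P,Q}$ for all $a\in R$. Hence $R\cap G$ is a union of left cosets of $H$, and we apply the definition of globalness to each of them.
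\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $A$ be a global set of density $\alpha\ge q^{-\zeta^4n^2}$. By~\eqref{eq:triple}, it is enough to show that $\sigma(A)\le q^{-n/100}$. We first prove that
\begin{equation}\label{eq:weights}
w_d(A)\le q^{50\zeta dn}\qquad(1\le d\le n).
\end{equation}
Let $f=1_A$, viewed as a function on $\M$, so that $w_d(A)=\|f^{=d}\|_2^2/\E[f]^2$. Since $|G|=q^{n^2-1}\prod_{i=2}^n(1-q^{-i})\ge q^{n^2-2}$, we have $\E[f]\ge q^{-2}\alpha$. Recall also that $\zeta n\ge4$.

If $d>\zeta^3n$, then Parseval's identity gives $w_d(A)\le1/\E[f]\le q^{2+\zeta dn}$, which implies~\eqref{eq:weights}.

If $d\le\zeta^3n$, we use Theorem~\ref{thm:level} with $m=1/\zeta$ and $\ell=\lfloor\zeta^2n/d\rfloor\ge m$. By Lemma~\ref{lem:cosets}, we may take $\gamma=q^{2\zeta dn}\alpha$. As $2\ell\ge\zeta^2n/d$, we have $\gamma^{-1/(2\ell)}\le\alpha^{-1/(2\ell)}\le q^{\zeta^2dn}$. Therefore
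\[
w_d(A)^{1/2}\le q^{2+9\zeta dn+13\zeta dn+2\zeta dn+\zeta^2dn}\le q^{25\zeta dn},
\]
and~\eqref{eq:weights} holds in this case too.

Now put $r=\lfloor n/48\rfloor$. By Lemma~\ref{lem:dimension}, $d_\rho^{-1/3}\le q^{-rt(\rho)}$. Lemma~\ref{lem:transfer} and~\eqref{eq:weights} then give
\[
\sigma(A)\le\sum_{\rho\ne1}q^{-rt(\rho)}d_\rho\|\hat A(\rho)\|^2\le\sum_{d\ge1}q^{-(r-50\zeta n)d}\le q^{-n/100},
\]
because $r-50\zeta n\ge n/48-1-n/200\ge n/100+1$.
\end{proof}

\section{Polynomial Bogolyubov}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=\mu(A)$ and $C=4\zeta^{-4}$. If $\alpha\le q^{-n^2/C}$, then the trivial group $L_{n-1}$ has density at least $\alpha^C$, and we are done. If $\alpha>1/2$, then $A$ meets $gA$ for every $g\in G$, so $AA^{-1}=G=L_0$. We may therefore assume that $q^{-n^2/C}<\alpha\le1/2$. In particular, $n\ge2$.

\smallskip
\emph{Case 1: $n\ge8/\zeta$.} Among all $k$, all good $k$-groumvirates $H$ and all $x\in G$, choose a triple maximizing
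\[
q^{-\zeta kn/2}\beta,\qquad\text{where }\beta=\frac{|A\cap xH|}{|H|}.
\]
Comparing with $k=0$ shows that the maximum is at least $\alpha$. So we may take $x\in A$, and both $\beta$ and $q^{-\zeta kn/2}$ are at least $\alpha$. Since $\alpha>q^{-n^2/C}$, this forces $k\le n/2$. Moreover,
\[
\mu(H)=\prod_{i=n-k+1}^n\frac1{q^{i-1}(q^i-1)}\ge q^{-2kn}\ge\alpha^{4/\zeta}\ge\alpha^C.
\]

Identify $H$ with $\SL_{n'}(\F)$, where $n'=n-k\ge n/2\ge4/\zeta$. The set $A'=x^{-1}A\cap H$ has density $\beta\ge\alpha\ge q^{-\zeta^4n'^2}$ in $H$. A good $j$-groumvirate of $H$ is a good $(k+j)$-groumvirate of $G$. By maximality, the density of $A'$ on any of its cosets in $H$ is at most $q^{\zeta jn/2}\beta\le q^{\zeta jn'}\beta$. Thus $A'$ is global in $H$, and Theorem~\ref{thm:mixing} gives $A'A'^{-1}A'=H$. Since $xA'\subseteq A$ and $x\in A$, we conclude that
\[
xHx^{-1}=(xA')(xA')^{-1}(xA')x^{-1}\subseteq AA^{-1}AA^{-1}.
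\]
The group $xHx^{-1}$ is a good groumvirate of the required density.

\smallskip
\emph{Case 2: $n<8/\zeta$.} Here the quasirandomness argument of~\cite{Gow,NP} suffices. Every $\rho\ne1$ satisfies $d_\rho\ge(q-1)/2$. Indeed, the group of elementary matrices with off-diagonal entry in position $(1,2)$ acts nontrivially in $\rho$, because its conjugates generate $G$. The diagonal matrices of $G$ permute its nontrivial characters in orbits of size at least $(q-1)/2$, and this gives the bound.

In the present case $n^2/C<1/100$, so $2\le\alpha^{-1}<q^{1/100}$. Hence $q>2^{100}$ and $\alpha^{-3}<(q-1)/2$. It follows that
\[
\sigma(A^{-1})=\sigma(A)\le\Bigl(\frac{q-1}2\Bigr)^{-1/3}\sum_\rho d_\rho\|\hat A(\rho)\|^2=\Bigl(\frac{q-1}2\Bigr)^{-1/3}\alpha^{-1}<1.
\]
By~\eqref{eq:triple}, $AA^{-1}A=G$, and so $AA^{-1}AA^{-1}=G=L_0$.
\end{proof}

\end{document}
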